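\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ela}{\mathbb{E}\mathrm{la}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Sn}[1]{\mathrm{S}_{#1}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmm}{\mathbf{m}}
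\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bxi}{\pmb{\xi}}
\newcommand{\bom}{\pmb{\omega}}
\newcommand{\eee}{\pmb{e}}
\newcommand{\xx}{\pmb{x}}
\newcommand{\yy}{\pmb{y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title[Optimal generic separating sets]{An optimal generic separating set for 3D elasticity tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give 18 homogeneous polynomial invariants of degree at most four which separate generic 3D elasticity tensors, and we show that neither the number 18 nor the degree four can be lowered. We also generate the field of rational invariants by 18 polynomials of degree at most seven. Finally, we prove that the genericity assumption cannot be removed: at least 21 continuous invariants are needed to separate the triclinic tensors, and at least 22 to separate all elasticity tensors.
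\end{abstract}

\maketitle

% ----------------------------------------------------------------
\section{Introduction}
\label{sec:intro}
% ----------------------------------------------------------------

The 21 elastic constants of a sample depend on its orientation as well as on the material it is made of. They are the components of a tensor $\bE$ in the space $\Ela$ of fourth-order tensors on $\RR^{3}$ such that
\begin{equation*}
  E_{ijkl} = E_{ijlk} = E_{klij},
\end{equation*}
and turning the sample by $g \in \SO(3)$ replaces $\bE$ by the tensor
\begin{equation*}
  (g \star \bE)_{ijkl} = g_{ip}g_{jq}g_{kr}g_{ls}E_{pqrs}.
\end{equation*}
A material is thus an \emph{orbit} of $\SO(3)$ in $\Ela$, and depends on $21-3=18$ parameters. One would like to know \emph{how many polynomial invariants, and of which degree, must be evaluated in order to recognize it}.

A generating set of the invariant algebra separates all orbits~\cite[Appendix C]{AS1983}. Such a set was computed by Olive, Kolev and Auffray~\cite{OKA2017}. It has 297 elements, a number later brought down to 294 (see~\cite{DADOK2021}). Ming, Chen, Qi and Zhang~\cite{MCQZ2019} gave a separating set of 251 polynomials, and a standard dimension count shows that $37 = 2 \cdot 18+1$ sufficiently general linear combinations of the generators are enough (see~\cite{Duf2008,DG2022} for results of this type). The existence of a separating set of 18 invariants was judged ``highly improbable'' in~\cite{OKA2017}.

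Shorter lists exist if one only asks to separate \emph{generic} tensors, those of some non-empty Zariski open set. These \emph{weak separating sets} go back to Boehler, Kirillov and Onat~\cite{BKO1994}, who found one with 39 polynomials. To our knowledge, the best results so far are due to Desmorat, Auffray, Desmorat, Kolev and Olive~\cite{DADKO2019}. Their main theorem provides 21 polynomials of degree up to 11. From the work of Maeda~\cite{Mae1990}, they also derive 19 polynomials of degree up to 93, and 18 rational functions. Lists of 18 invariants which separate \emph{locally} can be found in~\cite{BBS2008} and in the journal version of~\cite{DADKO2019}, and several classes of symmetric tensors are treated in~\cite{DADOK2021}.

Our main result, Theorem~\ref{thm:main}, is a weak separating set of \emph{18 polynomials of degree at most 4}. Both numbers are optimal (Theorem~\ref{thm:optimal}). This set relies on a positivity argument, but 18 polynomials of degree at most 7 are enough to generate the whole field of rational invariants (Theorem~\ref{thm:field}). We then show that the number 18 cannot be kept without a genericity assumption. A separating set of continuous invariants has \emph{at least 22 elements} (Theorem~\ref{thm:global}), which confirms the expectation of~\cite{OKA2017} for this class of functions. We do not determine the least cardinality of such a global set, which lies between 22 and 37.

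In~\cite{BKO1994,DADKO2019}, the fourth-order harmonic component of $\bE$ is identified first, and the two second-order components are then read in a basis of its covariants. We keep the idea of a covariant basis but reverse the roles, so that the fourth-order component only enters linearly. Recovering a component from linear equations in this way is the principle of the ``no-name'' method of invariant theory~\cite{Dol1987} and of frequency marching in orbit recovery~\cite{BBKNPW2023,BEKK2025}. The reduction to a finite group by diagonalizing a second-order component is also well known, see for instance~\cite{GHP2019}. The optimal count comes from the fact that one of the eight classical invariants of a pair of \emph{real} deviators can be dispensed with (Lemma~\ref{lem:pair}).

Section~\ref{sec:separating-sets} contains the definitions and the classical facts that we use. The main theorem and its optimality are proved in Section~\ref{sec:weak}. Section~\ref{sec:field} deals with rational invariants, and Section~\ref{sec:global} with non-generic tensors. A lemma on binary forms and a topological result are deferred to Appendices~\ref{sec:binary} and~\ref{sec:topology}.

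\subsection*{Notations}

We write $\Sym^{n}$ for the space of totally symmetric tensors of order $n$ on $\RR^{3}$, and $\HH^{n}$ for the subspace of traceless, or \emph{harmonic}, ones. It has dimension $2n+1$. The Euclidean metric is $\bq \in \Sym^{2}$, the symmetrized tensor product is $\odot$, and $\langle \cdot, \cdot \rangle$ is the full contraction of two tensors of the same order.

Second-order tensors are multiplied as matrices. The elements of $\HH^{2}$ are called \emph{deviators}, and $\bmm' := \bmm - \frac{1}{3}(\tr \bmm)\,\bq$ is the deviatoric part of $\bmm \in \Sym^{2}$. We say that $\bmm$ is \emph{orthotropic} if its three eigenvalues are distinct. For a fourth-order tensor $\bH$, we set
\begin{equation*}
  (\bH : \ba)_{ij} := H_{ijkl}a_{kl}, \qquad \ba : \bH : \bb := a_{ij}H_{ijkl}b_{kl}.
\end{equation*}

% ----------------------------------------------------------------
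\section{Harmonic decomposition and separating sets}
\label{sec:separating-sets}
% ----------------------------------------------------------------

An elasticity tensor has two independent traces, the dilatation tensor $d_{ij} = E_{kkij}$ and the Voigt tensor $v_{ij} = E_{kikj}$. Set
\begin{equation*}
  \lambda := \tr \bd, \qquad \mu := \tr \bv, \qquad \ba := \bd', \qquad \bb := \bv',
\end{equation*}
and let $\bH$ be the orthogonal projection of $\bE$ on $\HH^{4} \subset \Ela$. The map $\bE \mapsto (\lambda, \mu, \ba, \bb, \bH)$ is an equivariant linear isomorphism
\begin{equation*}
  \Ela \simeq \HH^{0} \oplus \HH^{0} \oplus \HH^{2} \oplus \HH^{2} \oplus \HH^{4},
\end{equation*}
known as the \emph{harmonic decomposition}~\cite{Bac1970,OKA2017}, and we write $\bE = (\lambda, \mu, \ba, \bb, \bH)$. All these tensors have even order, so $\SO(3)$ and $\OO(3)$ have the same orbits and the same invariants. A tensor is \emph{triclinic} if its stabilizer in $\SO(3)$ is trivial.

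\begin{defn}
  Invariant functions $s_{1}, \dotsc, s_{N}$ \emph{separate} the tensors of a subset $U \subset \Ela$ if any two elements of $U$ at which they take the same values are in the same orbit. They form a \emph{separating set} if this holds for $U = \Ela$, and a \emph{weak separating set} if it holds for some non-empty Zariski open set $U$.
\end{defn}

Here, a Zariski open set is the complement of the common zero set of a family of polynomials. If it is not empty, it is open and dense in the usual topology.

The invariants of two deviators are classical (see~\cite{SR1958,OKA2017}).

\begin{prop}\label{prop:pair}
  The algebra of polynomial invariants of $(\ba, \bb) \in \HH^{2} \oplus \HH^{2}$ is generated by
  \begin{equation*}
    \tr \ba^{2}, \quad \tr \ba\bb, \quad \tr \bb^{2}, \quad \tr \ba^{3}, \quad \tr \ba^{2}\bb, \quad \tr \ba\bb^{2}, \quad \tr \bb^{3}, \quad \tr \ba^{2}\bb^{2}.
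  \end{equation*}
\end{prop}

We shall often work in an eigenbasis of $\ba$. Let $\VV \subset \Ela$ be the 18-dimensional subspace on which $\ba = \diag(a_{1}, a_{2}, a_{3})$ is diagonal, let $\VV_{+} \subset \VV$ be the open subset defined by $a_{1} < a_{2} < a_{3}$, and let
\begin{equation*}
  \Gamma := \set{\diag(\epsilon_{1}, \epsilon_{2}, \epsilon_{3}); \; \epsilon_{i} = \pm 1, \; \epsilon_{1}\epsilon_{2}\epsilon_{3} = 1} \subset \SO(3).
\end{equation*}
The off-diagonal components of $\bb$ will be denoted by
\begin{equation*}
  x_{1} := b_{23}, \qquad x_{2} := b_{13}, \qquad x_{3} := b_{12}.
\end{equation*}
The group $\Gamma$ preserves $\VV$ and $\VV_{+}$. It fixes $a_{i}$ and $b_{ii}$, and multiplies $x_{i}$ by $\epsilon_{i}$.

\begin{lem}\label{lem:slice}
  If $\ba$ is orthotropic, the orbit of $\bE$ meets $\VV_{+}$. If $g \in \SO(3)$ and both $\bE$ and $g \star \bE$ belong to $\VV_{+}$, then $g \in \Gamma$.
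\end{lem}

\begin{proof}
  The first assertion is the spectral theorem. In the second one, $\ba$ and $g \ba g^{-1}$ are diagonal with the same ordered spectrum, hence equal. Since $g$ commutes with a diagonal matrix with distinct eigenvalues, it is diagonal.
\end{proof}

% ----------------------------------------------------------------
\section{An optimal weak separating set}
\label{sec:weak}
% ----------------------------------------------------------------

Let $\bc := \ba\bb + \bb\ba$. Our genericity conditions bear only on the two deviators:
\begin{enumerate}
  \item the family $(\bq, \ba, \bb, \ba^{2}, \bc, \bb^{2})$ is a basis of $\Sym^{2}$;
  \item there is no plane of $\RR^{3}$ on which the quadratic forms $\ba$ and $\bb$ are both multiples of the scalar product.
\end{enumerate}

Condition (1) is the non-vanishing of a determinant, and it can be fulfilled. Indeed, with $\be_{ij} := \eee_{i} \otimes \eee_{j} + \eee_{j} \otimes \eee_{i}$, the choice $\ba = \be_{13}$, $\bb = \be_{23}$ gives
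\begin{equation*}
  \ba^{2} = \diag(1,0,1), \qquad \bb^{2} = \diag(0,1,1), \qquad \bc = \be_{12}.
\end{equation*}
Condition (2) also defines a non-empty Zariski open set, by Lemma~\ref{lem:resultant}. Hence so do the two conditions together. Observe that (1) forces $\ba$ to be orthotropic, since $\bq$, $\ba$, $\ba^{2}$ are then linearly independent.

\begin{thm}\label{thm:main}
  Let $\bE = (\lambda, \mu, \ba, \bb, \bH)$ be an elasticity tensor satisfying (1) and (2). Consider the 18 homogeneous polynomial invariants $\lambda$, $\mu$,
  \begin{gather*}
    K_{1} := \tr \ba^{2}, \qquad K_{2} := \tr \ba^{3}, \qquad K_{3} := \tr \ba\bb, \qquad K_{4} := \tr \ba^{2}\bb,
    \\
    K_{5} := \tr \ba\bb^{2}, \qquad K_{6} := 3 \tr \ba^{2}\bb^{2} - (\tr \ba^{2})(\tr \bb^{2}), \qquad K_{7} := \tr \bb^{3},
  \end{gather*}
  and
  \begin{align*}
    L_{1} & := \ba : \bH : \ba,     & L_{2} & := \ba : \bH : \bb, & L_{3} & := \bb : \bH : \bb,     \\
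    L_{4} & := \ba : \bH : \ba^{2}, & L_{5} & := \ba : \bH : \bc, & L_{6} & := \ba : \bH : \bb^{2}, \\
    L_{7} & := \bb : \bH : \ba^{2}, & L_{8} & := \bb : \bH : \bc, & L_{9} & := \bb : \bH : \bb^{2}.
  \end{align*}
  Every elasticity tensor, generic or not, at which they take the same values as at $\bE$ is in the orbit of $\bE$. In particular, they form a weak separating set.
\end{thm}

The list has two invariants of degree 1, two of degree 2, seven of degree 3 and seven of degree 4.

\begin{rem}
  The generic set of~\cite{DADKO2019} is defined by conditions on $\bH$ alone, and ours by conditions on $(\ba, \bb)$ alone. Neither contains the other.
\end{rem}

We need two lemmas. The first one recovers the pair $(\ba, \bb)$, and the second one recovers $\bH$.

\begin{lem}\label{lem:pair}
  Let $(\ba, \bb)$ and $(\overline{\ba}, \overline{\bb})$ be two pairs of real deviators with the same invariants $K_{1}, \dotsc, K_{7}$. If $\ba$ is orthotropic, they are in the same orbit.
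\end{lem}

\begin{proof}
  The characteristic polynomial of $\ba$ is $X^{3} - \frac{1}{2}K_{1}X - \frac{1}{3}K_{2}$. After rotating each pair, we may therefore assume that $\ba = \overline{\ba} = \diag(a_{1}, a_{2}, a_{3})$. The $a_{i}$ being distinct, the diagonal of any $\bmm \in \Sym^{2}$ is determined by the Vandermonde system
  \begin{equation}\label{eq:vandermonde}
    \sum_{i=1}^{3} a_{i}^{k}\, m_{ii} = \tr (\ba^{k}\bmm), \qquad k = 0,1,2.
  \end{equation}
  For $\bmm = \bb$, the right-hand sides are $0$, $K_{3}$, $K_{4}$, and so $\overline{b}_{ii} = b_{ii}$. For $\bmm = (\bb^{2})'$, they are $0$, $K_{5}$, $K_{6}/3$, and so $(\bb^{2})'$ and $(\overline{\bb}^{2})'$ have the same diagonal. Now
  \begin{equation*}
    (\bb^{2})'_{ii} = b_{ii}^{2} - x_{i}^{2} + \left( x_{1}^{2} + x_{2}^{2} + x_{3}^{2} - \tfrac{1}{3} \tr \bb^{2} \right),
  \end{equation*}
  where the term in parentheses does not depend on $i$. Hence there is a real number $t$ such that
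  \begin{equation*}
    \overline{x}_{i}^{2} = x_{i}^{2} + t, \qquad i = 1,2,3.
  \end{equation*}
  Exchanging the two pairs if necessary, we assume that $t \ge 0$.

  Since $\bb$ is traceless,
  \begin{equation*}
    \tfrac{1}{3}K_{7} = \det \bb = b_{11}b_{22}b_{33} + 2x_{1}x_{2}x_{3} - \sum_{i=1}^{3} b_{ii}x_{i}^{2}.
  \end{equation*}
  When $\bb$ is replaced by $\overline{\bb}$, the last sum changes by $t \tr \bb = 0$. It follows that $\overline{x}_{1}\overline{x}_{2}\overline{x}_{3} = x_{1}x_{2}x_{3}$ and, after squaring, that
  \begin{equation}\label{eq:cubic}
    (x_{1}^{2} + t)(x_{2}^{2} + t)(x_{3}^{2} + t) = x_{1}^{2}x_{2}^{2}x_{3}^{2}.
  \end{equation}
  The left-hand side is at least $x_{1}^{2}x_{2}^{2}x_{3}^{2} + t^{3}$. Thus $t = 0$, and $\overline{x}_{i} = \epsilon_{i}x_{i}$ for some signs $\epsilon_{i}$.

  If $x_{1}x_{2}x_{3} \ne 0$, then $\epsilon_{1}\epsilon_{2}\epsilon_{3} = 1$. If some $x_{i}$ vanishes, the corresponding sign is arbitrary and we choose it so that $\epsilon_{1}\epsilon_{2}\epsilon_{3} = 1$. In both cases, the rotation $\diag(\epsilon_{1}, \epsilon_{2}, \epsilon_{3})$ sends $(\ba, \bb)$ to $(\overline{\ba}, \overline{\bb})$.
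\end{proof}

\begin{lem}\label{lem:linear}
  If $(\ba, \bb)$ satisfies (1) and (2), the linear map
  \begin{equation*}
    \HH^{4} \to \RR^{9}, \qquad \bH \mapsto (L_{1}, \dotsc, L_{9})
  \end{equation*}
  is an isomorphism.
\end{lem}

\begin{proof}
  Both spaces have dimension 9, so it is enough to prove injectivity. Suppose that all the $L_{j}$ vanish. Then the symmetric tensors $\bH : \ba$ and $\bH : \bb$ are orthogonal to $\ba$, $\bb$, $\ba^{2}$, $\bc$ and $\bb^{2}$ (the invariant $L_{2}$ is used twice). They are also orthogonal to $\bq$, because $\bH : \bq = 0$. By (1), we get
  \begin{equation*}
    \bH : \ba = \bH : \bb = 0.
  \end{equation*}
  By (2) and Lemma~\ref{lem:resultant}, there are $\bmm_{1}, \bmm_{2}, \bmm_{3} \in \Sym^{2}$ such that
  \begin{equation*}
    \bH = \ba \odot \bmm_{1} + \bb \odot \bmm_{2} + \bq \odot \bmm_{3}.
  \end{equation*}
  Since $\bH$ is totally symmetric, we conclude that
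  \begin{equation*}
    \langle \bH, \bH \rangle = \bmm_{1} : \bH : \ba + \bmm_{2} : \bH : \bb + \bmm_{3} : \bH : \bq = 0. \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\overline{\bE}$ have the same 18 invariants as $\bE$. By (1), $\ba$ is orthotropic, and Lemma~\ref{lem:pair} yields a rotation $g$ such that
  \begin{equation*}
    g \star \overline{\bE} = (\lambda, \mu, \ba, \bb, g \star \overline{\bH}).
  \end{equation*}
  This tensor has the same deviators as $\bE$ and the same invariants $L_{1}, \dotsc, L_{9}$. Lemma~\ref{lem:linear} gives $g \star \overline{\bH} = \bH$, that is, $g \star \overline{\bE} = \bE$.
\end{proof}

\begin{rem}
  There is no need to compute $\bH$ in practice. The theorem remains true with $\bE$ in place of $\bH$ in the definition of the $L_{j}$, because $g \star \overline{\bE} - \bE = g \star \overline{\bH} - \bH$ in the proof above.
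\end{rem}

We now check that Theorem~\ref{thm:main} cannot be improved, either in cardinality or in degree. The first bound is the usual dimension argument (compare~\cite[Section 3]{DADOK2021}).

\begin{thm}\label{thm:optimal}
  A weak separating set of continuous invariants of $\Ela$ has at least 18 elements. A weak separating set of polynomial invariants, whatever its cardinality, contains a polynomial of degree at least 4.
\end{thm}

\begin{proof}
  Suppose that continuous invariants $s = (s_{1}, \dotsc, s_{N})$ separate the tensors of a non-empty Zariski open set $U$. Being dense, $U$ contains a tensor for which $\ba$ is orthotropic. By Lemma~\ref{lem:slice}, there is thus a rotation $g$ such that $\set{\bE \in \VV_{+}; \; g \star \bE \in U}$ is a non-empty open subset of $\VV$. Choose in this subset a point where $x_{1}x_{2} \ne 0$. Its stabilizer in $\Gamma$ is trivial, so, by Lemma~\ref{lem:slice} again, a small ball of $\VV$ around it meets each orbit at most once. The map $\bE \mapsto s(g \star \bE)$ is continuous and injective on this 18-dimensional ball, and $N \ge 18$ by invariance of domain.

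  For the second assertion, note that an invariant polynomial is a sum of terms $\lambda^{i}\mu^{j}P(\ba, \bb, \bH)$, where $P$ is invariant and homogeneous in each of its three arguments. By polarization, such a $P$ of total degree $k$ comes from an invariant $k$-linear form on a product of copies of $\HH^{2}$ and $\HH^{4}$. By Schur's lemma, $P = 0$ if $k = 1$, and $P$ is a multiple of $\tr \ba^{2}$, $\tr \ba\bb$, $\tr \bb^{2}$ or $\langle \bH, \bH \rangle$ if $k = 2$. By the Clebsch--Gordan rule, the invariant trilinear forms on $\HH^{l} \times \HH^{m} \times \HH^{n}$ form a space of dimension at most one. For $k = 3$, there is therefore at most one $P$, up to scale, in each of the ten possible multidegrees.

  Consequently, all invariants of degree at most 3 are polynomials in a fixed list of at most $2 + 4 + 10 = 16$ invariants, in agreement with the table of~\cite{OKA2017}. If some of them formed a weak separating set, so would this list, which contradicts the first assertion.
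\end{proof}

% ----------------------------------------------------------------
\section{Rational invariants}
\label{sec:field}
% ----------------------------------------------------------------

Lemma~\ref{lem:pair} is specific to real tensors. Over $\CC$, the non-zero roots $t$ of~\eqref{eq:cubic} produce pairs with the same $K_{1}, \dotsc, K_{7}$ and a different value of $\tr \bb^{2}$. It is thus a separate question to generate the field $\RR(\Ela)^{\SO(3)}$ of rational invariants by few polynomials. This field has transcendence degree 18, and it is the field of fractions of the algebra of polynomial invariants (see~\cite[Theorem 3.3]{PV1994} and~\cite{DADKO2019}).

Let $\bom$ be the vector with components $\omega_{i} := \varepsilon_{ijk}(\ba\bb)_{jk}$, where $\varepsilon_{ijk}$ is the Levi-Civita symbol, and define the invariants
\begin{equation*}
  R_{0} := \bom \cdot \bom, \qquad R_{1} := \bom \cdot \ba\bom, \qquad R_{2} := \bom \cdot \ba^{2}\bom, \qquad R_{3} := \bom \cdot \bb\bom,
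\end{equation*}
of respective degrees 4, 5, 6 and 5.

\begin{thm}\label{thm:field}
  Each of the following families generates the field $\RR(\Ela)^{\SO(3)}$:
  \begin{enumerate}
    \item[(i)] the 19 polynomials of degree at most 4 obtained by adding $\tr \bb^{2}$ to the list of Theorem~\ref{thm:main};
    \item[(ii)] the 18 polynomials of degree at most 7
          \begin{equation*}
            \mu, \qquad K_{1}, \dotsc, K_{4}, \qquad \lambda R_{0}, \dotsc, \lambda R_{3}, \qquad L_{1}, \dotsc, L_{9}.
          \end{equation*}
  \end{enumerate}
\end{thm}

\begin{proof}
  (i) Let $F$ be the field generated by the 19 polynomials. By Proposition~\ref{prop:pair}, it contains every polynomial invariant of $(\ba, \bb)$. Write $L_{j} = \langle \bH, \bT_{j} \rangle$, where $\bT_{j}(\ba, \bb) \in \HH^{4}$ is polynomial and equivariant. By Lemma~\ref{lem:linear}, the $\bT_{j}$ form a basis of $\HH^{4}$ when (1) and (2) hold. In that case
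  \begin{equation*}
    \bH = \sum_{j=1}^{9} h_{j}\bT_{j}, \qquad \text{where} \quad \sum_{j=1}^{9} \langle \bT_{i}, \bT_{j} \rangle \, h_{j} = L_{i}.
  \end{equation*}
  The entries of this invertible Gram matrix are polynomial invariants of $(\ba, \bb)$, so that $h_{j} \in F$. Now let $P$ be a polynomial invariant of $\Ela$, and let $y_{1}, \dotsc, y_{9}$ be indeterminates. Then $P(\lambda, \mu, \ba, \bb, \sum_{j} y_{j}\bT_{j})$ is a polynomial in $\lambda$, $\mu$ and the $y_{j}$, whose coefficients are polynomial invariants of $(\ba, \bb)$. Substituting $h_{j}$ for $y_{j}$ shows that $P \in F$.

  (ii) Let $F_{0}$ be the field generated over $\RR$ by $K_{1}, \dotsc, K_{4}$ and $\lambda R_{0}, \dotsc, \lambda R_{3}$. In view of (i), it suffices to show that $F_{0}$ contains $\lambda$ and the eight invariants of Proposition~\ref{prop:pair}. Every orbit meets $\VV$, so restriction to $\VV$ is injective on polynomial invariants and embeds $\RR(\Ela)^{\SO(3)}$ in the field $\RR(\VV)$ of rational functions on $\VV$. We work in $\RR(\VV)$ and set $F_{1} := F_{0}(a_{1}, a_{2}, a_{3})$.

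  By~\eqref{eq:vandermonde}, the $b_{ii}$ belong to $F_{1}$. With $\delta_{1} := a_{2} - a_{3}$, $\delta_{2} := a_{3} - a_{1}$ and $\delta_{3} := a_{1} - a_{2}$, we have $\omega_{i} = \delta_{i}x_{i}$ and $2(\delta_{1}\delta_{2} + \delta_{2}\delta_{3} + \delta_{3}\delta_{1}) = -3K_{1}$. Therefore
  \begin{equation*}
    R_{k} = \sum_{i=1}^{3} a_{i}^{k}\delta_{i}^{2}x_{i}^{2} \quad (k = 0,1,2), \qquad R_{3} = \sum_{i=1}^{3} b_{ii}\delta_{i}^{2}x_{i}^{2} - 3K_{1}x_{1}x_{2}x_{3}.
  \end{equation*}
  After multiplication by $\lambda$, the first three equations show that $\lambda x_{i}^{2} \in F_{1}$, and the last one that $\lambda x_{1}x_{2}x_{3} \in F_{1}$. Hence $F_{1}$ contains
  \begin{equation*}
    \lambda = \frac{(\lambda x_{1}^{2})(\lambda x_{2}^{2})(\lambda x_{3}^{2})}{(\lambda x_{1}x_{2}x_{3})^{2}},
  \end{equation*}
  and then also the $x_{i}^{2}$ and $x_{1}x_{2}x_{3}$. The restriction of a polynomial invariant of $(\ba, \bb)$ is $\Gamma$-invariant. It is thus a polynomial in $a_{i}$, $b_{ii}$, $x_{i}^{2}$ and $x_{1}x_{2}x_{3}$, and it belongs to $F_{1}$.

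  It remains to descend from $F_{1}$ to $F_{0}$. As the splitting field of a cubic, $F_{1}$ has degree at most 6 over $F_{0}$. The six permutation matrices in $\OO(3)$ act on $\RR(\VV)$, fix all the invariants, and permute the $a_{i}$ in six different ways. They induce a group of six automorphisms of $F_{1}$ over $F_{0}$, whose fixed field must then be $F_{0}$. So every invariant which lies in $F_{1}$ lies in $F_{0}$.
\end{proof}

\begin{rem}
  The cardinality in (ii) equals the transcendence degree, so it is minimal and these 18 polynomials are algebraically independent. The degree in (i) is minimal, by the count made in the proof of Theorem~\ref{thm:optimal}. We do not know whether the field can be generated by 18 polynomials of degree at most 4.
\end{rem}

% ----------------------------------------------------------------
\section{Separating sets without genericity}
\label{sec:global}
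% ----------------------------------------------------------------

The orbits of triclinic tensors form a manifold of dimension 18, and one could hope that a better choice of 18 invariants would separate all of them. The topology of the orbit space rules this out.

\begin{thm}\label{thm:global}
  Let $s_{1}, \dotsc, s_{N}$ be real-valued invariant functions.
  \begin{enumerate}
    \item[(i)] If they are continuous on the set of triclinic elasticity tensors and separate these tensors, then $N \ge 21$.
    \item[(ii)] If they are continuous on $\Ela$ and form a separating set, then $N \ge 22$.
  \end{enumerate}
\end{thm}

\begin{proof}
  The group $\Gamma$ has four characters: the trivial one $\chi_{0}$, and $\chi_{i} = \epsilon_{i}$ for $i = 1,2,3$. We list their multiplicities in this order. Identify symmetric tensors with homogeneous polynomials in three variables. A monomial of even degree has character $\chi_{0}$ if its three exponents are even. Otherwise exactly one exponent is even, say the $i$th, and the character is $\chi_{i}$. The multiplicities are thus $(3,1,1,1)$ in $\Sym^{2}$ and $(6,3,3,3)$ in $\Sym^{4}$. Since $\Sym^{n} \simeq \HH^{n} \oplus \Sym^{n-2}$, they are $(2,1,1,1)$ in $\HH^{2}$ and $(3,2,2,2)$ in $\HH^{4}$. Adding four trivial characters for $\lambda$, $\mu$ and the diagonal deviator $\ba$, we obtain
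  \begin{equation}\label{eq:isotypic}
    \VV = \VV_{0} \oplus \VV_{1} \oplus \VV_{2} \oplus \VV_{3}, \qquad \dim \VV_{0} = 9, \quad \dim \VV_{i} = 3 \quad (i = 1,2,3),
  \end{equation}
  where $\Gamma$ acts on $\VV_{i}$ by $\chi_{i}$.

  The set $\VV_{+}$ is the product of a non-empty open convex subset of $\VV_{0}$ with $\VV_{1} \oplus \VV_{2} \oplus \VV_{3}$. There is therefore a $\Gamma$-equivariant homeomorphism $\VV \to \VV_{+}$. By Lemma~\ref{lem:slice}, distinct $\Gamma$-orbits in $\VV_{+}$ lie in distinct $\SO(3)$-orbits, and a point of $\VV_{+}$ with trivial stabilizer in $\Gamma$ is triclinic.

  Let $\VV^{\circ} \subset \VV$ be the set of points with trivial stabilizer in $\Gamma$. The functions $s_{1}, \dotsc, s_{N}$ induce a continuous injective map $\VV^{\circ}/\Gamma \to \RR^{N}$ in case (i), and $\VV/\Gamma \to \RR^{N}$ in case (ii). The two bounds now follow from Proposition~\ref{prop:embedding}.
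\end{proof}

% ----------------------------------------------------------------
\appendix
% ----------------------------------------------------------------

% ----------------------------------------------------------------
\section{Binary quartics}
\label{sec:binary}
% ----------------------------------------------------------------

We use the classical correspondence between symmetric tensors and binary forms (see~\cite{BKO1994,OKA2017,DADKO2019}). A tensor in $\Sym^{n} \otimes \CC$ is viewed as a homogeneous polynomial of degree $n$ in $(x,y,z)$, so that $\odot$ is the product of polynomials and $\bq = x^{2} + y^{2} + z^{2}$. Let $\Sn{k}$ be the space of complex binary forms of degree $k$, which has dimension $k+1$. The image of the \emph{Cartan map}
\begin{equation*}
  \phi : \CC^{2} \to \CC^{3}, \qquad (u,v) \mapsto \left( \frac{u^{2} + v^{2}}{2}, \frac{u^{2} - v^{2}}{2i}, iuv \right)
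\end{equation*}
is the cone $\bq = 0$. Composition with $\phi$ gives linear maps
\begin{equation*}
  \phi^{*} : \Sym^{n} \otimes \CC \to \Sn{2n},
\end{equation*}
compatible with products. They are surjective, because the components of $\phi$ span $\Sn{2}$. Their kernels consist of the multiples of $\bq$, because $\bq$ is irreducible.

\begin{lem}\label{lem:resultant}
  Condition (2) of Section~\ref{sec:weak} defines a non-empty Zariski open subset of $\HH^{2} \oplus \HH^{2}$. When it holds,
  \begin{equation*}
    \Sym^{4} = \ba \odot \Sym^{2} + \bb \odot \Sym^{2} + \bq \odot \Sym^{2}.
  \end{equation*}
\end{lem}

\begin{proof}
  A non-zero vector $\bxi = \xx + i\yy$, with $\xx, \yy \in \RR^{3}$, lies on the cone $\bq = 0$ exactly when $\xx$ and $\yy$ are orthogonal and have the same length. For such a vector,
  \begin{equation*}
    \ba(\bxi, \bxi) = \ba(\xx, \xx) - \ba(\yy, \yy) + 2i\,\ba(\xx, \yy)
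  \end{equation*}
  vanishes if and only if $\ba$ is a multiple of the scalar product on the plane spanned by $\xx$ and $\yy$. Thus (2) means that $\bq$, $\ba$, $\bb$ have no common zero in $\CC^{3} \setminus \set{0}$. Equivalently, the binary quartics $\ff := \phi^{*}\ba$ and $\bg := \phi^{*}\bb$ have a non-zero resultant. This is a Zariski open condition, and it holds for $\ba = x^{2} - y^{2}$, $\bb = y^{2} - z^{2}$.

  Assume (2), so that $\ff$ and $\bg$ are coprime. The kernel of the linear map
  \begin{equation*}
    \Sn{4} \oplus \Sn{4} \to \Sn{8}, \qquad (\ff_{1}, \bg_{1}) \mapsto \ff\,\ff_{1} + \bg\,\bg_{1}
  \end{equation*}
  is then spanned by $(\bg, -\ff)$. Its rank is $10 - 1 = 9$, so it is surjective. Given $\bS \in \Sym^{4}$, we can therefore find $\bmm_{1}, \bmm_{2} \in \Sym^{2} \otimes \CC$ such that $\bS - \ba \odot \bmm_{1} - \bb \odot \bmm_{2}$ is in the kernel of $\phi^{*}$, that is, of the form $\bq \odot \bmm_{3}$. Taking real parts concludes the proof.
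\end{proof}

% ----------------------------------------------------------------
\section{A non-embedding result}
\label{sec:topology}
% ----------------------------------------------------------------

The argument below adapts to the singular space $\VV/\Gamma$ the classical obstruction to immersions and embeddings given by Stiefel--Whitney classes and deleted products, due to Whitney, Thom and Wu (see~\cite{Tho1952,Wu1965}). Homology, cohomology and degrees are taken with coefficients in $\ZZ/2$.

We use the following form of the projective bundle theorem~\cite[Chapter 17]{Hus1994}. Let $\eta$ be a sum of $r$ real line bundles over a closed manifold $Z$, with first Stiefel--Whitney classes $\alpha_{1}, \dotsc, \alpha_{r}$. Let $P$ be its projective bundle, and let $\tau \in H^{1}(P)$ be the class of the double cover of $P$ by the sphere bundle. Then $H^{*}(P)$ is a free $H^{*}(Z)$-module with basis $1, \tau, \dotsc, \tau^{r-1}$, and $\prod_{j}(\tau + \alpha_{j}) = 0$.

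\begin{prop}\label{prop:embedding}
  Let $\VV$ be the representation~\eqref{eq:isotypic} of $\Gamma$, and $\VV^{\circ}$ the set of its points with trivial stabilizer. There is no continuous injective map $\VV^{\circ}/\Gamma \to \RR^{20}$, and no continuous injective map $\VV/\Gamma \to \RR^{21}$.
\end{prop}

\begin{proof}
  Fix a $\Gamma$-invariant Euclidean norm on $\VV$, and let $\pi : \VV \to X := \VV/\Gamma$ be the projection. Let $\widetilde{Z} \subset \VV_{1} \oplus \VV_{2}$ be the product of the unit sphere of $\VV_{1}$ with the unit circle of a plane of $\VV_{2}$. Since $(\chi_{1}, \chi_{2})$ identifies $\Gamma$ with $\set{\pm 1}^{2}$, the group acts freely on $\widetilde{Z}$, with quotient
  \begin{equation*}
    Z := \pi(\widetilde{Z}) = \RP^{2} \times \RP^{1}, \qquad H^{*}(Z) = (\ZZ/2)[\alpha, \beta]/(\alpha^{3}, \beta^{2}).
  \end{equation*}
  For $z \in \widetilde{Z}$ and $\gamma \in \Gamma \setminus \set{1}$, we have $\norm{\gamma z - z} \ge 2$. The closed ball of radius $1/2$ around $z$ is therefore contained in $\VV^{\circ}$, and $\pi$ is injective on it. Let
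  \begin{equation*}
    \Sigma := \set{(z,w) \in \widetilde{Z} \times \VV; \; \norm{w} = 1/2}/\Gamma,
  \end{equation*}
  for the diagonal action. This closed manifold of dimension 20 is the sphere bundle of the vector bundle $\eta := (\widetilde{Z} \times \VV)/\Gamma$, of rank 18 over $Z$. We call a map $\psi$ from $\Sigma$ to a sphere \emph{odd} if $\psi[z,-w] = -\psi[z,w]$.

  \smallskip
  \emph{Step 1. Every continuous odd map $\psi : \Sigma \to S^{20}$ has degree 1.}
  The line bundles on $Z$ associated with $\chi_{1}$, $\chi_{2}$ and $\chi_{3} = \chi_{1}\chi_{2}$ have classes $\alpha$, $\beta$ and $\alpha + \beta$. By~\eqref{eq:isotypic}, in the cohomology of the projective bundle $P$ of $\eta$,
  \begin{equation*}
    \tau^{9} \big( (\tau + \alpha)(\tau + \beta)(\tau + \alpha + \beta) \big)^{3} = 0.
  \end{equation*}
  The product in parentheses equals $\tau^{3} + u\tau + v$, with $u = \alpha^{2} + \alpha\beta$ and $v = \alpha^{2}\beta$. As $Z$ has dimension 3, we have $u^{2} = uv = v^{2} = 0$, and the relation becomes $\tau^{18} = u\tau^{16} + v\tau^{15}$. Hence
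  \begin{equation*}
    \tau^{20} = u\tau^{18} + v\tau^{17} = \alpha^{2}\beta\,\tau^{17} \ne 0.
  \end{equation*}
  An odd map $\psi$ induces a map $\overline{\psi} : P \to \RP^{20}$, under which the double cover $S^{20} \to \RP^{20}$ pulls back to $\Sigma \to P$. Thus $\psi$ and $\overline{\psi}$ have the same degree, and $\overline{\psi}^{*}$ sends the generator of $H^{1}(\RP^{20})$ to $\tau$. Since $\tau^{20} \ne 0$, this degree is 1.

  \smallskip
  \emph{Step 2. The first assertion.}
  Let $f : \VV^{\circ}/\Gamma \to \RR^{21}$ be continuous and injective. For distinct points $p$, $p'$ in the domain of $f$, set
  \begin{equation*}
    \Phi(p,p') := \frac{f(p') - f(p)}{\norm{f(p') - f(p)}} \in S^{20}.
  \end{equation*}
  The map $\psi[z,w] := \Phi(\pi(z-w), \pi(z+w))$ is well defined, continuous and odd. By Step 1 it is surjective. So $f$ cannot take its values in $\RR^{20} \subset \RR^{21}$.

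  \smallskip
  \emph{Step 3. The second assertion.}
  Suppose now that $f : X \to \RR^{21}$ is continuous and injective. Then $\Phi$ is defined on $Y := \set{(p,p') \in X \times X; \; p \ne p'}$. Consider the embedding
  \begin{equation*}
    \sigma : \Sigma \to Y, \qquad [z,w] \mapsto (\pi(z), \pi(z+w)).
  \end{equation*}
  The maps $[z,w] \mapsto \Phi(\pi(z - sw), \pi(z+w))$, for $0 \le s \le 1$, form a homotopy from $\Phi \circ \sigma$ to $\psi$. By Step 1, the class $\sigma_{*}[\Sigma] \in H_{20}(Y)$ is not zero. We reach a contradiction by showing that it vanishes.

  Let $B \subset \VV$ be the closed ball of radius 3 centred at the origin, and let $S$ be its boundary. Recall that $\norm{z} = \sqrt{2}$ on $\widetilde{Z}$. The set
  \begin{equation*}
    W := \big( Z \times \pi(B) \big) \setminus \set{(\pi(z), \pi(z+w)); \; z \in \widetilde{Z}, \; \norm{w} < 1/2}
  \end{equation*}
  is a compact subset of $Y$. Let $W_{0}$ be the set of its points whose second component is not in $\pi(\VV^{\circ})$. Since $\VV \setminus \VV^{\circ}$ is the union of the three subspaces $\VV_{0} \oplus \VV_{i}$, of dimension 12, the set $W_{0}$ has dimension at most 15. Away from $W_{0}$, the set $W$ is a manifold of dimension 21, whose boundary is made of the two disjoint pieces $\sigma(\Sigma)$ and $Z \times \pi(S)$.

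  Embed $X$ in a Euclidean space by generators of the $\Gamma$-invariant polynomials. All these sets are then semi-algebraic, so $W$ has a finite triangulation in which $W_{0}$, $\sigma(\Sigma)$ and $Z \times \pi(S)$ are subcomplexes~\cite[Theorem 9.2.1]{BCR1998}. The interior of a 20-simplex does not meet $W_{0}$. Such a simplex is therefore a face of exactly one 21-simplex if it lies in one of the two boundary pieces, and of exactly two otherwise. Taking the boundary of the sum of all 21-simplices, we see that $\sigma_{*}[\Sigma]$ is in the image of $H_{20}(Z \times \pi(S)) \to H_{20}(Y)$.

  Finally, the formula $(\pi(z), p) \mapsto (\pi(sz), p)$, for $0 \le s \le 1$, defines maps $Z \times \pi(S) \to Y$, because $\norm{sz} < 3$. The inclusion of $Z \times \pi(S)$ in $Y$ is thus homotopic to a map which factors through $\pi(S)$, a polyhedron of dimension 17. It induces zero on $H_{20}$, and $\sigma_{*}[\Sigma] = 0$.
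\end{proof}

% ----------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{AS1983}
M.~Abud and G.~Sartori, \emph{The geometry of spontaneous symmetry breaking}, Ann. Physics \textbf{150} (1983), 307--372.

\bibitem{Bac1970}
G.~Backus, \emph{A geometrical picture of anisotropic elastic tensors}, Rev. Geophys. \textbf{8} (1970), 633--671.

\bibitem{BBKNPW2023}
A.~S. Bandeira, B.~Blum-Smith, J.~Kileel, J.~Niles-Weed, A.~Perry and A.~S. Wein, \emph{Estimation under group actions: recovering orbits from invariants}, Appl. Comput. Harmon. Anal. \textbf{66} (2023), 236--319.

\bibitem{BEKK2025}
T.~Bendory, D.~Edidin, J.~Katz and S.~Kreymer, \emph{Orbit recovery for spherical functions}, arXiv:2508.02674.

\bibitem{BCR1998}
J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BKO1994}
J.-P. Boehler, A.~A. Kirillov, Jr. and E.~T. Onat, \emph{On the polynomial invariants of the elasticity tensor}, J. Elasticity \textbf{34} (1994), 97--110.

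\bibitem{BBS2008}
A.~B\'ona, I.~Bucataru and M.~A. Slawinski, \emph{Space of $\SO(3)$-orbits of elasticity tensors}, Arch. Mech. \textbf{60} (2008), 123--138.

\bibitem{DADKO2019}
R.~Desmorat, N.~Auffray, B.~Desmorat, B.~Kolev and M.~Olive, \emph{Generic separating sets for 3D elasticity tensors}, arXiv:1812.11380; journal version in Proc. R. Soc. A \textbf{475} (2019).

\bibitem{DADOK2021}
R.~Desmorat, N.~Auffray, B.~Desmorat, M.~Olive and B.~Kolev, \emph{Minimal functional bases for elasticity tensor symmetry classes}, arXiv:2105.14930.

\bibitem{Dol1987}
I.~V. Dolgachev, \emph{Rationality of fields of invariants}, in Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 2, Amer. Math. Soc., 1987, 3--16.

\bibitem{Duf2008}
E.~Dufresne, \emph{Separating invariants}, Ph.D. thesis, Queen's University, 2008.

\bibitem{DG2022}
N.~Dym and S.~J. Gortler, \emph{Low dimensional invariant embeddings for universal geometric learning}, arXiv:2205.02956.

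\bibitem{GHP2019}
P.~G\"orlach, E.~Hubert and T.~Papadopoulo, \emph{Rational invariants of even ternary forms under the orthogonal group}, Found. Comput. Math. \textbf{19} (2019), 1315--1361.

\bibitem{Hus1994}
D.~Husemoller, \emph{Fibre Bundles}, third edition, Springer, 1994.

\bibitem{Mae1990}
T.~Maeda, \emph{On the invariant field of binary octavics}, Hiroshima Math. J. \textbf{20} (1990), 619--632.

\bibitem{MCQZ2019}
Z.~Ming, Y.~Chen, L.~Qi and L.~Zhang, \emph{A polynomially irreducible functional basis of elasticity tensors}, arXiv:1912.03077.

\bibitem{OKA2017}
M.~Olive, B.~Kolev and N.~Auffray, \emph{A minimal integrity basis for the elasticity tensor}, Arch. Ration. Mech. Anal. \textbf{226} (2017), 1--31.

\bibitem{PV1994}
V.~L. Popov and E.~B. Vinberg, \emph{Invariant theory}, in Algebraic Geometry IV, Encyclopaedia Math. Sci. \textbf{55}, Springer, 1994.

\bibitem{SR1958}
A.~J.~M. Spencer and R.~S. Rivlin, \emph{Finite integrity bases for five or fewer symmetric $3 \times 3$ matrices}, Arch. Rational Mech. Anal. \textbf{2} (1958/59), 435--446.

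\bibitem{Tho1952}
R.~Thom, \emph{Espaces fibr\'es en sph\`eres et carr\'es de Steenrod}, Ann. Sci. \'Ecole Norm. Sup. \textbf{69} (1952), 109--182.

\bibitem{Wu1965}
W.-T. Wu, \emph{A Theory of Imbedding, Immersion, and Isotopy of Polytopes in a Euclidean Space}, Science Press, Peking, 1965.

\end{thebibliography}

\end{document}
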